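\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of the Li--Liu inequality\\ for extremal eigenvalues of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu bounded the distance from $-1$ to the second smallest normalized
adjacency eigenvalue of a graph from below, in terms of the edge-expansion and
the spectral gap. We give a short self-contained proof of their inequality.
If $f$ and $g$ are real orthonormal eigenfunctions, then $(f+ig)^2$ has mean
zero and $\ell^1$-norm exactly $2$. The $\ell^1$-Poincar\'e inequality for this
function and one application of Cauchy--Schwarz then give the result.
\end{abstract}

\section{Introduction}

The expansion of a graph restricts its spectrum at both ends. Consider a finite
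connected graph $G=(V,E)$ on $n\geq 2$ vertices, with edge-expansion $h$ and
normalized adjacency eigenvalues
\[
-1\leq\mu_n\leq\mu_{n-1}\leq\dots\leq\mu_2<\mu_1=1.
\]
At the upper end we have the Cheeger inequality $h^2/2\leq 1-\mu_2\leq 2h$
\cite{Alon,AM,Dodziuk}. At the lower end, a bipartite graph has $\mu_n=-1$
however well it expands, but Li and Liu \cite{LL} showed that expansion keeps
the next eigenvalue away from $-1$. The purpose of this note is to give a
simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Every finite connected graph on $n\geq 2$ vertices satisfies
\begin{equation}\label{eq:main}
1+\mu_{n-1}\;\geq\;\frac{h^2}{8}\;>\;
\frac{(1-\mu_2)^2}{2h^2}\left(\sqrt{1+\frac{h^2}{1-\mu_2}}-1\right)^2.
\end{equation}
\end{theorem}

The inequality between the two outer terms is \cite[Theorem 1]{LL}. As in that
paper, symmetry allows one to pass from $\mu_{n-1}$ to $\mu_n$.

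\begin{corollary}\label{cor:vt}
Every finite connected non-bipartite vertex-transitive graph of degree $d$
satisfies
\begin{equation}\label{eq:vt}
1+\mu_n\geq\min\left\{\frac{2}{d},\frac{h^2}{8}\right\}.
\end{equation}
\end{corollary}

Estimates like (\ref{eq:vt}) go back to Breuillard, Green, Guralnick and Tao
\cite[Proposition E.1]{BGGT}, who bounded $1+\mu_n$ from below on non-bipartite
Cayley graphs in terms of $d$ and the vertex-expansion $h_{out}$. Explicit
bounds were found by Biswas \cite{Biswas} and by Moorman, Ralli and Tetali
\cite{MRT}, among others. For vertex-transitive graphs, Saha \cite{Saha}
obtained the order $h^2/d^2$, and Hu and Liu \cite{HL} the order $h_{out}^2/d$.

Two earlier works are closest to ours. Li and Liu \cite{LL}, prompted by a
remark in \cite[Appendix E]{BGGT}, apply the $\ell^1$-Poincar\'e inequality to
the product $fg$ of two orthonormal eigenfunctions. They must then bound the
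$\ell^1$-norm of $fg$ from below. To do so they use the gap $1-\mu_2$ to show
that $|f|$ and $|g|$ are nearly constant, and they finish by inverting a
function of two variables and treating two cases. They also note that the
higher order dual Cheeger inequality \cite{Liu} gives a bound of order $h^2$,
with a worse constant.

More recently, Ding, Hu, Liu and Zhou \cite[Theorem 1.1]{DHLZ} proved the sharp
comparison $1+\mu_{n-m+1}\geq(1-\mu_m)/4$ for all $m$. Their proof combines a
matrix inequality with Dold's theorem on equivariant maps, which supplies a
complex combination $z$ of eigenfunctions such that $z^2/|z|$ is an admissible
test function. For $m=2$ the comparison also follows from their bound on sums
of eigenvalues, where Ky Fan's principle takes the place of Dold's theorem
\cite[Section 3.3]{DHLZ}. Either argument, followed by the Cheeger inequality,
gives $1+\mu_{n-1}\geq h^2/8$. Thus (\ref{eq:main}) and (\ref{eq:vt}) are
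consequences of their stronger results, and our contribution is the proof.

Our strategy is to replace the product $fg$ of \cite{LL} by
\[
(f+ig)^2=(f^2-g^2)+2i\,fg.
\]
The modulus of this function is $f^2+g^2$, so its $\ell^1$-norm is known
exactly and the lower estimate in \cite{LL} is not needed. Squaring doubles the
argument of a complex number, as does the map $z\mapsto z^2/|z|$ of
\cite{DHLZ}. However, the plain square has mean zero by orthonormality alone,
so no test function has to be searched for. What remains are the two steps of
the classical proof of the Cheeger inequality (see \cite[Chapter 2]{Chung}),
namely integration over level sets and Cauchy--Schwarz for a difference of
squares, together with one averaging over the circle. The whole proof is
therefore about as long as that of the Cheeger inequality, which is only the
last step of the route through \cite{DHLZ}. The one result it takes for granted
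beyond Cauchy--Schwarz is the spectral theorem for symmetric matrices.

\section{Preliminaries}

Write $d_u$ for the degree of a vertex $u$, $D$ for the diagonal matrix of
degrees, and $A$ for the adjacency matrix. For $S\subset V$, put
$\mathrm{vol}(S)=\sum_{u\in S}d_u$, and let $\partial S$ be the set of edges
with exactly one endpoint in $S$. The edge-expansion is
\[
h=\min\left\{\frac{|\partial S|}{\mathrm{vol}(S)}\;:\;
0<\mathrm{vol}(S)\leq\tfrac12\mathrm{vol}(V)\right\},
\]
and it is positive because $G$ is connected.

The normalized adjacency matrix $D^{-1}A$ is self-adjoint on $\mathbb{R}^V$ for
the inner product $\langle f,g\rangle=\sum_{u\in V}f(u)g(u)d_u$, so it has an
orthonormal basis of real eigenfunctions. If $D^{-1}Af=\mu f$ and
$\langle f,f\rangle=1$, then expanding the squares gives
\begin{equation}\label{eq:energy}
\sum_{\{u,v\}\in E}\bigl(f(u)\pm f(v)\bigr)^2
=\langle f,f\rangle\pm\langle f,D^{-1}Af\rangle=1\pm\mu.
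\end{equation}
In particular, all eigenvalues lie in $[-1,1]$.

\section{Proof of Theorem \ref{thm:main}}

We need one standard lemma, the $\ell^1$-Poincar\'e inequality. Its real case
is \cite[Corollary 2.10]{Chung}, which is also the input used in \cite{LL}. The
complex case follows by the classical device of averaging projections, as in
the Cauchy--Crofton formula. We prove both for completeness.

\begin{lemma}\label{lem:poincare}
If $\varphi\colon V\to\mathbb{C}$ satisfies $\sum_{u\in V}\varphi(u)d_u=0$,
then
\[
\sum_{\{u,v\}\in E}|\varphi(u)-\varphi(v)|
\geq\frac h2\sum_{u\in V}|\varphi(u)|d_u.
\]
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ is real. After replacing $\varphi$ by $-\varphi$
if necessary, the set $\{\varphi>0\}$ has at most half of the total volume, and
hence so does $S_t=\{\varphi>t\}$ for every $t\geq0$. An edge $\{u,v\}$ lies in
$\partial S_t$ only when $t$ is between $\varphi(u)$ and $\varphi(v)$.
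Therefore
\[
\sum_{\{u,v\}\in E}|\varphi(u)-\varphi(v)|
\geq\int_0^\infty|\partial S_t|\,dt
\geq h\int_0^\infty\mathrm{vol}(S_t)\,dt
=h\sum_{\varphi(u)>0}\varphi(u)d_u.
\]
The last sum equals $\frac12\sum_{u}|\varphi(u)|d_u$, since $\varphi$ has mean
zero.

For complex $\varphi$, apply the real case to
$\mathrm{Re}(e^{i\theta}\varphi)$ and integrate over $\theta$, using
$\int_0^{2\pi}|\mathrm{Re}(e^{i\theta}w)|\,d\theta=4|w|$ for $w\in\mathbb{C}$
on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take real orthonormal eigenfunctions $f,g$ for $\mu_n,\mu_{n-1}$, and set
$F=f+ig$. Then
\[
\sum_{u\in V}F(u)^2d_u
=\langle f,f\rangle-\langle g,g\rangle+2i\langle f,g\rangle=0,
\qquad
\sum_{u\in V}|F(u)^2|\,d_u=2.
\]
By Lemma \ref{lem:poincare} for $\varphi=F^2$, Cauchy--Schwarz and
(\ref{eq:energy}),
\begin{align*}
h^2&\leq\Bigl(\sum_{\{u,v\}\in E}|F(u)^2-F(v)^2|\Bigr)^2\\
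&\leq\sum_{\{u,v\}\in E}|F(u)+F(v)|^2\;\sum_{\{u,v\}\in E}|F(u)-F(v)|^2\\
&=(2+\mu_n+\mu_{n-1})(2-\mu_n-\mu_{n-1})\\
&\leq 2(1+\mu_{n-1})\cdot 4.
\end{align*}
This is the first inequality in (\ref{eq:main}). The second follows from
$0<\sqrt{1+x}-1<x/2$ with $x=h^2/(1-\mu_2)>0$.
\end{proof}

\section{On non-bipartite vertex-transitive graphs}

The passage from Theorem \ref{thm:main} to Corollary \ref{cor:vt} is the
multiplicity argument of Li and Liu \cite[Section 4]{LL}, which we recall.

\begin{proof}[Proof of Corollary \ref{cor:vt}]
If $\mu_n=\mu_{n-1}$, Theorem \ref{thm:main} gives $1+\mu_n\geq h^2/8$.
Otherwise the eigenspace of $\mu_n$ is spanned by one real function $f$, which
every automorphism of $G$ sends to $f$ or $-f$. By transitivity $|f|$ is
constant, and we scale so that $|f|=1$. At each vertex $u$ the eigenvalue
equation now gives
\[
d(1+\mu_n)=\sum_{v:\{u,v\}\in E}\bigl(1+f(u)f(v)\bigr),
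\]
where every summand is $0$ or $2$. As $G$ is not bipartite, some edge $\{u,v\}$
has $f(u)=f(v)$. Hence $d(1+\mu_n)\geq2$.
\end{proof}

\begin{remark}
Corollary \ref{cor:vt} contains both estimates of \cite[Corollary 1]{LL}. These
have the form (\ref{eq:vt}) with $h^2/8$ replaced by one of two smaller
quantities. The first is $(\sqrt3-1)^2h^2/8$. The second is
\[
2\left(\sqrt{1+\frac{1-\mu_2}{4}}-1\right)^2
\leq\frac{(1-\mu_2)^2}{32}\leq\frac{h^2}{8},
\]
where the last step uses the easy half $1-\mu_2\leq2h$ of the Cheeger
inequality.
\end{remark}

\end{document}
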